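\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\hs}{\mathscr{H}}
\newcommand{\gm}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\id}{\mathrm{id}}

\title{\bf Crossed products by Hecke pairs: structure, existence and Katayama duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palma's Stone-von Neumann theorem computes the crossed product by a Hecke pair for the translation action. We extend it to every action: after stabilization, the crossed product is a direct sum of ordinary crossed products by groups. For saturated Fell bundles we obtain a necessary and sufficient condition for the full crossed product to exist. We deduce that Palma's $BG^*$ hypothesis is not necessary, and answer in the negative his question whether an enveloping $C^*$-algebra of the Hecke algebra is enough. We also prove the Katayama duality that he proposed, for every coaction of a discrete group.
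\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A discrete group $G$ and a subgroup $\gm$ form a \emph{Hecke pair} if the orbits of $\gm$ on $\Omega:=G/\gm$ are finite. The Hecke algebra $\h(G,\gm)$ then serves as a group algebra for the quotient, which need not be a group. Following the commutative construction of Laca, Larsen and Neshveyev \cite{LLN}, Palma \cite{P1,P2} defined crossed products by such a quotient, starting from an action of $G$ on a Fell bundle $\A$ over a discrete groupoid $X$.

Two results of \cite{P2} are our point of departure. One is the Stone-von Neumann theorem
\[
C_0(G/\gm)\times G/\gm\;\cong\;C_0(G/\gm)\times_r G/\gm\;\cong\;\K(\ell^2(G/\gm)),
\]
whose representation theoretic form is due to an Huef, Kaliszewski and Raeburn \cite{aHKR}. The other says that all full crossed products exist when $\h(G,\gm)$ is a $BG^*$-algebra.

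Our main result, Theorem \ref{main}, extends the first of these to all actions. To a connected component $Y$ of $X$ we attach a group $\Lambda_Y$ acting on an algebra $\h_{N_Y}$ of scalar matrices. The reduced crossed product is a direct sum of ideals $\R_Y^r$, and
\[
\R^r_Y\otimes\K(\ell^2\Lambda_Y)\;\cong\;\big(C^*_r(\A|_Y)\otimes C^*_r(\h_{N_Y})\big)\rtimes_r\Lambda_Y .
\]
For saturated bundles, the full crossed products of $C^*_r(\A/\gm)$ and $C^*(\A/\gm)$ exist if and only if every $\h_{N_Y}$ has a largest $\Lambda_Y$-invariant $C^*$-seminorm, and the second is then given by a parallel formula. In the case of translation $\Lambda_Y$ is trivial and $\h_{N_Y}$ consists of all finite matrices.

In Section \ref{examples} we use the criterion to show that neither of the implications
\[
\h(G,\gm)\text{ is }BG^*\;\Rightarrow\;\text{all full crossed products exist}\;\Rightarrow\;C^*(G,\gm)\text{ exists}
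\]
can be reversed. The second converse is Open Question 4.5 of \cite{P2}. We also find a pair for which $C^*(G,\gm)$ exists but its canonical map onto $C^*(L^1(G,\gm))$ is not injective. These completions are compared in \cite{KLQ,P0}, and we know of no earlier example of this kind.

Section \ref{duality} proves the duality
\[
(B\times_\delta G/\gm)\times_{\widehat\delta,\mu}G/\gm\;\cong\;B\otimes\K(\ell^2(G/\gm))
\]
proposed in \cite[Section 6]{P2}, where $\mu$ is a norm between the reduced and the full one. We identify the completion $B\times_\delta G/\gm$ of the algebra of Echterhoff and Quigg \cite{EQ} for which it holds, and compute the full, $L^1$ and reduced crossed products as well. For trivial $\gm$ this is the duality of Katayama \cite{Kat}, in the form given in \cite{EQ,EKQ}. For non-normal $\gm$ the closest earlier result is \cite[Theorem 3.2]{aHKR}, which uses the Hecke algebra to recognize regular representations when $\delta$ is maximal.

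Exotic crossed products by homogeneous spaces also arise in the work of Buss and Echterhoff \cite{BE} on imprimitivity. Boutonnet and Brothier \cite{BB} relate von Neumann crossed products by Hecke pairs to crossed products by the Schlichting completion. Our decomposition is of a different kind and involves only discrete groups.

\section{Preliminaries}

We write $\odot$ and $\otimes$ for the algebraic and minimal tensor products. The algebra of finitely supported matrices on a set $I$ is $M_I$, its matrix units are $\ep_{ij}$, and the basis vectors of $\ell^2I$ are $\ep_i$. Representations are $^*$-representations by bounded operators, and $C^*$-seminorms are the seminorms they define. A \emph{pre-representation} is a $^*$-representation by adjointable operators on an inner product space. A \emph{$BG^*$-algebra} is a $^*$-algebra all of whose pre-representations are by bounded operators.

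\subsection{Hecke algebras}

Let $(G,\gm)$ be a Hecke pair and let $\gm_\om$ be the stabilizer of $\om\in\Omega$. Put
\[
\gm^g=\gm\cap g\gm g^{-1},\qquad L(g)=[\gm:\gm^g],\qquad \Delta(g)=L(g)/L(g^{-1}).
\]
The function $\Delta$ is a homomorphism. The enveloping $C^*$-algebra of $\h(G,\gm)$, if there is one, is $C^*(G,\gm)$. For finite $\gm$ we have $\h(G,\gm)\cong p\,\mathbb C[G]p$, where $p$ is the average of the elements of $\gm$, and the $L^1$-norm is that of $\ell^1(G)$.

\begin{df}
For a subgroup $N\subseteq G$, let $\h_N$ be the space of $N$-invariant complex matrices on $\Omega$ that are supported on finitely many $N$-orbits of $\Omega\times\Omega$.
\end{df}

By the Hecke condition, such a matrix has a bounded number of nonzero entries in each row and column. So $\h_N$ is a $^*$-subalgebra of $B(\ell^2\Omega)$, whose closure we denote by $C^*_r(\h_N)$. It contains the diagonal projection $1_O$ of each orbit $O\in N\backslash\Omega$. We have $\h_{\{e\}}=M_\Omega$, and the right regular representation $\rho$ identifies $\h(G,\gm)$ with $\h_G$.

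If $N$ is normal in a subgroup $S$, then $S/N$ acts on $\h_N$ by permuting entries. We put
\[
\|T\|_S:=\sup\{q(T): q\text{ is an $S$-invariant $C^*$-seminorm on }\h_N\}.
\]
If this is finite for all $T$, the completion is denoted by $C^*_S(\h_N)$.

\subsection{Crossed products by Hecke pairs}

We recall the setting of \cite{P1,P2}, writing actions on the left. The group $G$ acts by $\alpha$ on a Fell bundle $\A$ over a discrete groupoid $X$, and so acts on sections by $\oa_g(\phi)(x)=\alpha_g(\phi(g^{-1}x))$. We take the fibers over units to be nonzero. The bundle is \emph{saturated} if $\A_x\A_x^*$ has dense span in $\A_{\mathbf r(x)}$ for all $x$. The standing assumptions are:
\begin{itemize}
\item the action is \emph{$\gm$-good}: if $\gamma\in\gm_\om$ fixes $\mathbf s(x)$, then it fixes $x$ and acts trivially on $\A_x$;
\item the \emph{intersection property}: $\gm_\om u\cap\gm_{\om'}u=(\gm_\om\cap\gm_{\om'})u$ for all $u\in X^0$ and $\om,\om'\in\Omega$.
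\end{itemize}

Let $H$ be a finite intersection of conjugates of $\gm$. Then $C_c(\A/H)$ is the convolution algebra of $H$-invariant sections supported on finitely many $H$-orbits. A $C^*$-norm $\tau$ on the union $\mathcal D(\A)$ of these algebras is \emph{permissible} if it is $G$-invariant. The reduced and the maximal norms are permissible.

The algebraic crossed product $\R:=C_c(\A/\gm)\times^{alg}_\alpha G/\gm$ consists of the finitely supported $\gm$-equivariant functions $f$ on $\Omega$ with $f(g\gm)\in C_c(\A/\gm^g)$. Its operations are
\begin{align*}
(f_1*f_2)(g\gm)&=\sum_{h\gm\in\Omega}f_1(h\gm)\,\oa_h(f_2(h^{-1}g\gm)),\\
f^*(g\gm)&=\Delta(g^{-1})\,\oa_g(f(g^{-1}\gm))^*.
\end{align*}
We shall work with the \emph{kernel} of $f$, which is taken from the formula for regular representations in \cite[Theorem 3.6]{P2}:
\[
k_f(g\gm,h\gm):=\Delta(g^{-1}h)^{1/2}\,\oa_g(f(g^{-1}h\gm)).
\]
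The operations above become matrix multiplication and conjugate transposition of kernels. Since the stabilizer of $(\gm,g\gm)$ is $\gm^g$, this identifies $\R$ with the algebra of $G$-equivariant functions
\[
X\times\Omega\times\Omega\ni(x,\om,\om')\longmapsto k(\om,\om')(x)\in\A_x
\]
that are supported on finitely many $G$-orbits. The diagonal kernels form the subalgebra $C_c(\A/\gm)$.

Let $\tau$ be permissible, and let $\|\cdot\|_{\tau,u}$ be the supremum of the $C^*$-seminorms on $\R$ that are dominated by $\tau$ on $C_c(\A/\gm)$. If it is finite, the \emph{full crossed product} $C^*_\tau(\A/\gm)\times_\alpha G/\gm$ is said to exist, and is the corresponding completion. The \emph{$L^1$-crossed product} is the completion in the largest $C^*$-seminorm dominated by $\|f\|_{\tau,L^1}=\sum_\om\|f(\om)\|_\tau$. That seminorm is at most $\|\cdot\|_{\tau,u}$. There is also a \emph{reduced crossed product} $C^*_\tau(\A/\gm)\times_{\alpha,r}G/\gm$. We use the following results of \cite{P2}.

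\begin{itemize}
\item[(P1)] (Theorems 2.9, 3.6, 3.20, 3.24.) Let $\pi$ be a faithful nondegenerate representation of $C^*_r(\A)$ on $\hs$, and $\widetilde\pi$ its extension to multipliers. For $d\in C_c(\A/\gm)$, the norm of $\widetilde\pi(\oa_g(d))$ is that of $d$ in $C^*_r(\A/\gm)$. The norm of $f\in\R$ in $C^*_r(\A/\gm)\times_{\alpha,r}G/\gm$ is that of the matrix $\big(\widetilde\pi(k_f(\om,\om'))\big)$ on $\hs\otimes\ell^2\Omega$.
\item[(P2)] (Proposition 3.12, Theorem 3.18.) The reduced crossed product is the unique $C^*$-completion of $\R$ whose norm restricts to $\tau$ on $C_c(\A/\gm)$ and on which $f\mapsto f(\gm)$ extends to a faithful positive map.
\item[(P3)] (Theorem 4.4.) If $\h(G,\gm)$ is a $BG^*$-algebra, all full crossed products exist.
\end{itemize}

\subsection{Algebras with a block decomposition}

A \emph{block decomposition} of a $^*$-algebra $E$ is a decomposition $E=\bigoplus_{i,j\in I}E_{ij}$ such that $E_{ij}^*=E_{ji}$, $E_{ij}E_{jl}\subseteq E_{il}$, and $E_{ij}E_{kl}=0$ for $j\neq k$. The space of a nondegenerate representation is then the orthogonal sum of the essential subspaces $\hs_i$ of the $E_{ii}$, and $E_{ij}$ acts in the $(i,j)$ entry. The following fact is standard.

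\begin{lemma}\label{corner}
\begin{itemize}
\item[i)] If two $C^*$-seminorms on $E$ satisfy $q'\le q$ on every $E_{ii}$, then $q'\le q$.
\item[ii)] For a $^*$-algebra $D$, every $C^*$-seminorm on $D\odot M_I$ comes from $D_q\otimes\K(\ell^2I)$, where $D_q$ is the completion of $D$ in some $C^*$-seminorm $q$.
\end{itemize}
\end{lemma}

\begin{proof}
i) By the $C^*$-identity, $q'\le q$ on each $E_{ij}$. If $z$ is supported on $F\times F$ with $F$ finite, then $q'(z)\le\sum q(z_{ij})\le|F|^2q(z)$. Apply this to $(z^*z)^n$, take roots, and let $n\to\infty$.

ii) The $C^*$-identity for $d\otimes\ep_{ij}$ shows that $q(d):=\|d\otimes\ep_{ii}\|$ does not depend on $i$. Now use i) in both directions.
\end{proof}

Suppose that a group $\Lambda$ acts on $E$ by $^*$-automorphisms and \emph{freely} on $I$, with $\lambda E_{ij}=E_{\lambda i,\lambda j}$. Let $E/\Lambda$ be the $^*$-algebra of invariant matrices $(z_{ij})$, $z_{ij}\in E_{ij}$, supported on finitely many orbits of $I\times I$. It is spanned by the formal sums $[z]=\sum_\lambda\lambda z$ with $z\in E_{ij}$. The next lemma is an algebraic form of the imprimitivity theorem for free actions; compare \cite{CM,Gr}.

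\begin{lemma}\label{free}
There is a $^*$-isomorphism $\Psi:E\rtimes^{alg}\Lambda\to(E/\Lambda)\odot M_\Lambda$ with the following property. Let $\theta$ be a nondegenerate representation of $E$ such that $\sup_\lambda\|\theta(\lambda z)\|<\infty$ for all $z$. Then $\overline\theta([z]):=\sum_\lambda\theta(\lambda z)$ defines a representation of $E/\Lambda$, with
\[
\|\overline\theta([z])\|=\sup\nolimits_\lambda\|\theta(\lambda z)\|\qquad(z\in E_{ij}),
\]
and $(\overline\theta\otimes\id)\circ\Psi$ is unitarily equivalent to the regular representation induced from $\theta$.
\end{lemma}

\begin{proof}
Choose an equivariant map $\kappa:I\to\Lambda$. Writing $u_\lambda$ for the canonical unitaries, put
\[
\Psi(zu_\lambda)=[z]\otimes\ep_{\kappa(i),\lambda^{-1}\kappa(j)}\qquad(z\in E_{ij}).
\]
Given an orbit in $I\times I$ and $s,t\in\Lambda$, there is exactly one pair $(i,j)$ in the orbit with $\kappa(i)=s$, and exactly one $\lambda$ with $\lambda^{-1}\kappa(j)=t$. Hence $\Psi$ is bijective. It preserves adjoints because $(zu_\lambda)^*=\lambda^{-1}(z^*)u_{\lambda^{-1}}$.

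Let $z'\in E_{kl}$. The product $\Psi(zu_\lambda)\Psi(z'u_{\lambda'})$ vanishes unless $j\in\Lambda k$ and $\kappa(j)=\lambda\kappa(k)$, that is, unless $j=\lambda k$. In that case $[z][z']=[z\lambda(z')]$, and the product is $\Psi(z\lambda(z')u_{\lambda\lambda'})$. So $\Psi$ is multiplicative.

The operators $\theta(\lambda z):\hs_{\lambda j}\to\hs_{\lambda i}$ have orthogonal initial spaces and orthogonal ranges. Their sum therefore converges strongly and has the stated norm, and matrix multiplication shows that $\overline\theta$ is a representation. Finally, consider the unitary given by $\xi\otimes\ep_s\mapsto\xi\otimes\ep_{s\kappa(m)^{-1}}$ for $\xi\in\hs_m$. It conjugates $(\overline\theta\otimes\id)\Psi(zu_\lambda)$ to $\sum_s\theta(s^{-1}z)\otimes\ep_{s,\lambda^{-1}s}$, which is the regular representation.
\end{proof}

\section{Stone-von Neumann theorem for arbitrary actions}

In this section we compute the crossed products of an arbitrary action. Let $Y$ be a connected component of $X$, that is, the restriction of $X$ to one of its orbits in $X^0$. We write $G_Y$ for the setwise stabilizer of $Y$ and $G_u$ for the stabilizer of a unit $u$, and we define
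\[
N_Y:=\langle\, G_u\cap\gm_\om: u\in Y^0,\ \om\in\Omega\,\rangle,\qquad\Lambda_Y:=G_Y/N_Y.
\]
By goodness, an element of $G_u\cap\gm_\om$ fixes all arrows with source $u$. It thus fixes all units of $Y$ and, by goodness again, acts trivially on $\A|_Y$. So $N_Y$ is a subgroup of $G_Y$ acting trivially on $\A|_Y$. It is normal, since $G_Y$ permutes its generating subgroups. Hence $\Lambda_Y$ acts on both $C_c(\A|_Y)$ and $\h_{N_Y}$.

Let $\R_Y$ be the ideal of kernels supported over $GY$. Then $\R=\bigoplus\R_Y$, with one $Y$ from each $G$-orbit of components, and every $C^*$-completion splits accordingly. Let $\R_Y^r$ be the closure of $\R_Y$ in $C^*_r(\A/\gm)\times_{\alpha,r}G/\gm$, and $\R_Y^u$ its closure in $C^*(\A/\gm)\times_\alpha G/\gm$ if that exists.

\begin{thm}\label{main}
With the diagonal actions of $\Lambda_Y$, the following hold.
\begin{itemize}
\item[i)] $\R_Y\odot M_{\Lambda_Y}\cong\big(C_c(\A|_Y)\odot\h_{N_Y}\big)\rtimes^{alg}\Lambda_Y$.
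\item[ii)] This isomorphism extends to
\[
\R_Y^r\otimes\K(\ell^2\Lambda_Y)\cong\big(C^*_r(\A|_Y)\otimes C^*_r(\h_{N_Y})\big)\rtimes_r\Lambda_Y.
\]
\item[iii)] Let $\A$ be saturated, and let $\tau$ be a permissible norm that dominates the reduced norm on $C_c(\A/\gm)$. Then $C^*_\tau(\A/\gm)\times_\alpha G/\gm$ exists if and only if $\|\cdot\|_{G_Y}$ is finite on $\h_{N_Y}$ for every $Y$. In this case
\[
\R_Y^u\otimes\K(\ell^2\Lambda_Y)\cong\big(C^*(\A|_Y)\otimes_{\max}C^*_{G_Y}(\h_{N_Y})\big)\rtimes\Lambda_Y.
\]
\item[iv)] For any $\A$ and any permissible $\tau$, the full crossed product exists provided that $\|\cdot\|_{G_u}$ is finite on $\h_{N_Y}$ for every $Y$ and every $u\in Y^0$.
\end{itemize}
\end{thm}

\begin{rem}
Take for $X$ the set $G$, with fibers $\mathbb C$ and the translation action. There is one orbit of components and $G_Y$ is trivial. So the full crossed product exists, and both crossed products are $\K(\ell^2\Omega)$. These are the isomorphisms of \cite[Theorem 5.3]{P2}.
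\end{rem}

For the proof we fix $Y$, and write $N=N_Y$, $\Lambda=\Lambda_Y$ and $E=C_c(\A|_Y)\odot\h_N$.

\subsection{Algebraic and reduced crossed products}

\begin{proof}[Proof of Theorem \ref{main} i)]
The algebra $E$ has a block decomposition over $I=Y^0\times(N\backslash\Omega)$, given by
\[
E_{(u,O),(v,O')}=C_c(\A|_{uYv})\odot1_O\h_N1_{O'}.
\]
The action of $\Lambda$ on $I$ is free. Indeed, if $gu=u$ and $g\om=n\om$ with $n\in N$, then $n^{-1}g\in G_u\cap\gm_\om\subseteq N$.

Restriction identifies $\R_Y$ with the $G_Y$-equivariant kernels on $Y\times\Omega\times\Omega$ that are supported on finitely many $G_Y$-orbits. Since $N$ acts trivially on $\A|_Y$, the block displayed above is the space of $N$-equivariant kernels on $uYv\times O\times O'$ that are supported on finitely many $N$-orbits. By freeness, a $G_Y$-orbit meets this set in at most one $N$-orbit. Cutting a kernel into blocks is therefore a bijection $\R_Y\to E/\Lambda$, and it preserves matrix products and adjoints. Now apply Lemma \ref{free}.
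\end{proof}

Fix a faithful nondegenerate representation $\pi$ of $C^*_r(\A)$. It is the direct sum of faithful representations $\pi_Z$ of the algebras $C^*_r(\A|_Z)$, on spaces $\hs_Z$, where $Z$ runs over the components of $X$.

\begin{proof}[Proof of Theorem \ref{main} ii)]
Let $f\in\R_Y$. The matrix in (P1) leaves each $\hs_Z\otimes\ell^2\Omega$ invariant, and vanishes there unless $Z$ is a translate of $Y$. On $\hs_Y\otimes\ell^2\Omega$ it equals $\overline\theta(f)$, where $\theta=\pi_Y\otimes\id$. One sees this on the vectors $\pi(b)\xi\otimes\ep_\om$ with $b\in C_c(\A|_Y)$, where both operators are given by the same finite sum.

The representation $\theta$ is faithful on $C^*_r(\A|_Y)\otimes C^*_r(\h_N)$. By Lemma \ref{free}, $(\overline\theta\otimes\id)\circ\Psi$ defines the norm of the reduced crossed product of this algebra by $\Lambda$. In particular $\|\overline\theta(f)\|$ does not depend on $\pi$.

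On $\hs_{gY}\otimes\ell^2\Omega$ we obtain the same construction for $\pi\circ\oa_g$, up to the permutation $\om\mapsto g\om$. So all the translates of $Y$ give the same norm, which by (P1) is the norm of $\R_Y^r$.
\end{proof}

\subsection{Full crossed products}

A representation of $\R$ gives only a pre-representation of $\h(G,\gm)$. The next lemma shows that it does give \emph{bounded} representations of $\h_N$, one for each unit.

\begin{lemma}\label{split}
Let $\theta$ be a nondegenerate representation of $E$ on $\hs$. There are a nondegenerate representation $\pi_0$ of $C^*(\A|_Y)$ on $\hs$, and representations $\nu_u$ of $\h_N$ on $\hs_u:=\overline{\pi_0(\A_u)\hs}$ for $u\in Y^0$, such that
\begin{equation}\label{factor}
\theta(b\otimes T)=\pi_0(b)\,\nu_{\mathbf s(x)}(T)=\nu_{\mathbf r(x)}(T)\,\pi_0(b)\qquad(b\in\A_x).
\end{equation}
If $\A$ is saturated, then $q_u(T):=\|\nu_u(T)\|$ does not depend on $u$.
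\end{lemma}

\begin{proof}
The representations $b\mapsto\theta(b\otimes1_O)$ of $C_c(\A|_Y)$ have orthogonal essential subspaces. Let $\pi_0$ be their sum. Then
\[
\pi_0(b)\theta(b'\otimes T)=\theta(bb'\otimes T)=\theta(b\otimes T)\pi_0(b').
\]
In particular $\|\theta(b\otimes T)\xi\|^2=\langle\theta(b^*\otimes T^*T)\pi_0(b)\xi,\xi\rangle$. So $\pi_0$ is nondegenerate and $\hs=\bigoplus\hs_u$.

Fix $u$ and $T$. The linear map $a\mapsto\theta(a\otimes T^*T)$ on the $C^*$-algebra $\A_u$ is positive, and hence bounded. Thus there is a constant $M$ such that $\|\theta(b\otimes T)\|\le M\|b\|$ whenever $b\in\A_x$ and $\mathbf s(x)=u$.

Let $(a_n)$ be an approximate unit of $\A_u$. The bounded net $\theta(a_n\otimes T)$ converges on $\pi_0(\A_u)\hs$ and vanishes on $\hs_u^\perp$, so it has a strong limit $\nu_u(T)$. Passing to the limit gives $\pi_0(b)\nu_u(T)=\theta(b\otimes T)$ for $b$ as above, and $\nu_u(T)\pi_0(a)=\theta(a\otimes T)$ for $a\in\A_u$. Testing on the vectors $\pi_0(aa')\xi$ shows that $\nu_u$ is a representation on $\hs_u$. The remaining equality in (\ref{factor}) follows by taking adjoints.

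Now let $\A$ be saturated, and let $x$ be an arrow from $u$ to $v$. Then $\pi_0(\A_x)\hs_u$ has dense span in $\hs_v$. If a continuous function $\varphi$ vanishes on $[0,q_u(T)^2]$, then (\ref{factor}) gives
\[
\varphi(\nu_v(T^*T))\pi_0(b)=\pi_0(b)\varphi(\nu_u(T^*T))=0\qquad(b\in\A_x).
\]
Hence $\varphi(\nu_v(T^*T))=0$, and so $q_v(T)\le q_u(T)$. By symmetry they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii) and iv)]
Let $\sigma$ be a nondegenerate representation of $\R_Y$. Then $(\sigma\otimes\id)\circ\Psi$ is the integrated form of a covariant pair $(\theta,1\otimes\ell)$, where $\theta$ is a nondegenerate representation of $E$ and $\ell$ is the left regular representation of $\Lambda$. Apply Lemma \ref{split}. Since $q_u(T)$ is the supremum of $\|\theta(a\otimes T)\|$ over the unit ball of $\A_u$, covariance gives
\[
q_{gu}(gT)=q_u(T)\qquad(g\in G_Y).
\]
So $q_u$ is $G_u$-invariant, and it is $G_Y$-invariant if $\A$ is saturated. For $b\in\A_x$ and $T\in1_O\h_N1_{O'}$ we have
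\[
\|\sigma([b\otimes T])\|=\|\theta(b\otimes T)\|\le\|b\|\,q_{\mathbf s(x)}(T).
\]
These elements span $\R_Y$. Under the finiteness condition in either iii) or iv), it follows that $\R$ has an enveloping $C^*$-algebra. All its full crossed products then exist, and the one for the maximal norm is that enveloping algebra.

Under the condition in iii), $\bigoplus_u\nu_u$ extends to $C^*_{G_Y}(\h_N)$ and commutes with $\pi_0$. Hence $(\sigma\otimes\id)\circ\Psi$ extends to the crossed product displayed in iii). Conversely, by Lemma \ref{corner} ii), the norm of that crossed product is dominated on $\R_Y\odot M_\Lambda$ by the norm of $\R_Y^u\otimes\K(\ell^2\Lambda)$. This proves the isomorphism.

It remains to show that the condition in iii) is necessary. Let $q$ be a $G_Y$-invariant $C^*$-seminorm on $\h_N$, defined by a nondegenerate representation $\nu$. Lemma \ref{free} applies to $\theta=\pi_Y\otimes\nu$ and gives a representation $\overline\theta$ of $\R_Y$. Extend it by zero on the other summands of $\R$.

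The kernel of $d\in C_c(\A/\gm)$ is diagonal, with entry $\oa_g(d)$ at $g\gm$. Therefore
\[
\overline\theta(d)=\bigoplus_{O=Ng\gm}\widetilde\pi(\oa_g(d))|_{\hs_Y}\otimes\nu(1_O).
\]
By (P1), $\|\overline\theta(d)\|\le\|d\|_r\le\|d\|_\tau$. So $\overline\theta$ is dominated by $\|\cdot\|_{\tau,u}$. For a nonzero $a$ in a unit fiber over $Y$, and $T\in1_O\h_N1_{O'}$, we conclude that
\[
\|a\|\,q(T)=\|\overline\theta([a\otimes T])\|\le\|[a\otimes T]\|_{\tau,u}.
\]
The right side does not depend on $q$, so $\|T\|_{G_Y}<\infty$.
\end{proof}

\section{Existence of full crossed products}\label{examples}

We now determine the Hecke pairs for which all full crossed products exist. Call a subgroup $N\subseteq G$ \emph{admissible} if it is generated by the groups $N\cap\gm_\om$ and the $G$-set $G/N$ has the intersection property.

\begin{cor}\label{all}
The full crossed products by $(G,\gm)$ exist for all actions and all permissible norms if and only if $\h_N$ has an enveloping $C^*$-algebra for every admissible $N$.
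\end{cor}

\begin{proof}
For necessity, apply Theorem \ref{main} iii) to the set $X=G/N$ with fibers $\mathbb C$. At the base point we have $G_Y=N_Y=N$, and every $C^*$-seminorm on $\h_N$ is $N$-invariant.

For sufficiency, by Theorem \ref{main} iv) we need only see that each $N_Y$ is admissible. It is generated as required. Suppose that $\gamma N_Y=\gamma'N_Y$ with $\gamma\in\gm_\om$ and $\gamma'\in\gm_{\om'}$, and let $u\in Y^0$. Then $\gamma u=\gamma'u=\eta u$ for some $\eta\in\gm_\om\cap\gm_{\om'}$. So $\eta^{-1}\gamma\in G_u\cap\gm_\om\subseteq N_Y$, and $\gamma N_Y=\eta N_Y$. This is the intersection property at the base point, and translation gives it everywhere.
\end{proof}

\begin{thm}\label{counter}
Each of the following occurs for some countable group $G$ and finite cyclic subgroup $\gm$.
\begin{itemize}
\item[i)] $C^*(G,\gm)$ exists, but a full crossed product $C_0(\mathbb Z)\times_\alpha G/\gm$ does not.
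\item[ii)] All full crossed products exist, but $\h(G,\gm)$ is not a $BG^*$-algebra.
\item[iii)] $\h(G,\gm)$ is a $BG^*$-algebra, but the map $C^*(G,\gm)\to C^*(L^1(G,\gm))$ is not injective.
\end{itemize}
\end{thm}

Part i) answers \cite[Open Question 4.5]{P2}. By (P3), it also gives a Hecke algebra that has an enveloping $C^*$-algebra and is not a $BG^*$-algebra. The lack of such an example is noted after that question.

For an abelian group $A$ we write $C_A\subseteq\mathbb C[A]$ for the span of the self-adjoint elements $t_b=u_b+u_{-b}$. Each additive map $\beta:A\to\mathbb R$ gives a $^*$-character $t_b\mapsto2\cosh\beta(b)$ of $C_A$. These characters are the known reason why the Hecke algebra of the infinite dihedral group and a reflection has no enveloping $C^*$-algebra; see \cite{Tz,KLQ}.

\subsection{An affine group}

\begin{proof}[Proof of Theorem \ref{counter} i)]
Let $A=\mathbb Z[\frac12]$, let $G$ be the group of maps $x\mapsto\pm2^nx+b$ with $n\in\mathbb Z$ and $b\in A$, and let $\gm=\{x\mapsto\pm x\}$. Then $\h(G,\gm)\cong C_A\rtimes^{alg}\mathbb Z$. The unitary $w$ that comes from $x\mapsto2x$ satisfies
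\[
wt_bw^*=t_{2b}=t_b^2-2.
\]
In any representation, then, $\|t_b\|^2\le\|t_b\|+2$, so that $\|t_b\|\le2$. Hence $C^*(G,\gm)$ exists.

The conjugates of $\gm$ generate the normal subgroup $N=\{x\mapsto\pm x+b\}$. They act trivially on $G/N\cong\mathbb Z$, so $N$ is admissible. Label the coset of $x\mapsto2^nx+b$ by $(b,n)$. This identifies $\Omega$ with $A\times\mathbb Z$, with $N$ acting in the natural way on the first coordinate only. Thus $\h_N\cong C_A\odot M_{\mathbb Z}$.

The characters above are unbounded on $t_1$, so $\h_N$ has no enveloping $C^*$-algebra. By Theorem \ref{main} iii), $C_0(G/N)\times_\alpha G/\gm$ does not exist.
\end{proof}

\begin{rem}
Saturation cannot be dropped from Theorem \ref{main} iii). For the pair just considered, the theorem applied to a point shows that $\|\cdot\|_G$ is finite on $\h_N$. Let $X$ be the pair groupoid on $G/N$, with fibers $\mathbb C$ over the units and $0$ elsewhere. Then $G_Y=G$ and $N_Y=N$, so the condition in iii) holds. Yet $\R$ is the same algebra as for the set $G/N$. For non-saturated bundles we do not give an exact criterion.
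\end{rem}

\subsection{Groups generated by reflections}

Let $W$ be a group generated by involutions $s_1,\dots,s_n$ such that $s_js_k$ has order $3$ for $j\ne k$. The $s_j$ are conjugate, so we may choose $g_j$ with $g_js_1g_j^{-1}=s_j$ and $g_1=e$. Put
\[
p_j=\tfrac12(1+s_j),\qquad p=p_1,\qquad x_{jk}=pg_j^{-1}g_kp.
\]

\begin{lemma}\label{cox}
The space $\mathbb C[W]p$ is spanned by the elements $g_{j_1}x_{j_1j_2}\cdots x_{j_m1}$. Each $x_{jk}$ is a contraction in every pre-representation of $p\,\mathbb C[W]p$. Hence $\h(W,\langle s_1\rangle)$ is a $BG^*$-algebra.
\end{lemma}

\begin{proof}
The listed element equals $p_{j_1}\cdots p_{j_m}p$, and the $p_j$ generate $\mathbb C[W]$ as a unital algebra. This gives the first claim.

The element $x_{jk}^*x_{jk}=g_k^{-1}p_kp_jp_kg_k$ is a positive contraction in the group algebra of a finite group. It is therefore a combination, with coefficients in $(0,1]$, of orthogonal projections that are polynomials in it without constant term. These projections lie in $p\,\mathbb C[W]p$, which gives the second claim. The third follows because $pg_jp=x_{1j}$.
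\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} ii)]
Let $A=\mathbb Q(i)^3$. Let $W$ be generated by the coordinate transpositions $s_1=(12)$ and $s_2=(23)$, together with
\[
s_3(b_1,b_2,b_3)=(2b_3,b_2,b_1/2).
\]
Lemma \ref{cox} applies to $W$. The group contains $s_3\circ(13)=\mathrm{diag}(2,1,\frac12)$ and its conjugate $\mathrm{diag}(1,2,\frac12)$. So it contains $d=\mathrm{diag}(2,2,\frac14)$, which commutes with $s_1$. Define
\[
\widetilde W=\{i^kw: w\in W,\ \det w=(-1)^k\},\qquad G=A\rtimes\widetilde W,\qquad\gm=\langle c\rangle,
\]
where $c=is_1$. Then $c^2=-1$ and $\widetilde W/\{\pm1\}=W$. The conjugates $is_j$ of $c$ generate $\widetilde W$, and every translation is a product of two conjugates of $-1$. Hence the groups $\gm_\om$ generate $G$. Cutting $\mathbb C[G]$ down first by the average of $\{\pm1\}$, we get
\[
\h:=\h(G,\gm)\cong p\,(C_A\rtimes^{alg}W)\,p,
\]
where $W$ acts on $C_A$ as $\widetilde W/\{\pm1\}$. The $s_1$-fixed subalgebra of $C_A$ is $C:=\mathbb C[A]^\gm$.

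\emph{Step 1: $\h$ is not a $BG^*$-algebra.} Let $\chi(t_b)=2\cosh(\mathrm{Re}\,b_1)$. The formulas $w\ep_v=\ep_{wv}$ and $f\ep_v=\chi(v^{-1}f)\ep_v$ define a pre-representation of $C_A\rtimes^{alg}W$ on the finitely supported functions on $W$. Take $b=(1,0,0)$ and $f=t_b+t_{cb}\in C$. For $v=d^{-n}$, the vector $\ep_v+\ep_{s_1v}$ is an eigenvector of $fp\in\h$, with eigenvalue at least $2\cosh2^n$. So $fp$ is unbounded.

\emph{Step 2: $\|\pi(fp)\|\le\|f\|_{\ell^1(A)}$ for all $f\in C$ and all representations $\pi$ of $\h$.} Take a character of the commutative $C^*$-algebra $\overline{\pi(Cp)}$ and regard it as a character of $C$. Since $\mathbb C[A]$ is integral over $C$, it extends to an algebra homomorphism $\psi:\mathbb C[A]\to\mathbb C$.

For $b\in A$ and $n\in\mathbb Z$, the element $u_{d^nb}$ is a root of the monic polynomial $\prod_{\gamma\in\gm}(z-u_{\gamma d^nb})$, which has coefficients in $C$. In $\h$ these coefficients are conjugate to those for $n=0$, by the unitary $d^np$. Their values under $\psi$ are thus bounded in $n$, and hence so is $\psi(u_{d^nb})$.

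If $b$ lies on a coordinate axis, then $d^nb$ is $2^nb$ or $4^{-n}b$. It follows that $|\psi(u_b)|\le1$ for such $b$, and therefore for all $b$. This proves the estimate.

\emph{Step 3: $\h$ has an enveloping $C^*$-algebra.} By Lemma \ref{cox}, $\h$ is generated by the contractions $x_{jk}$ and the elements $y=pfg_jp$ with $f\in C_A$. Let $F$ be the finite group $\langle s_1,s_j\rangle$. The element $z=yy^*=pfp_jf^*p$ lies in $C'\rtimes F$ for some finitely generated, unital, $F$-invariant subalgebra $C'$ of $C_A$.

The algebra $C'\rtimes F$ is a finite module over its central subalgebra $(C')^F$, which is contained in $C$. By the Cayley-Hamilton theorem there is a relation $z^m=\sum_{k<m}a_kz^k$ with $a_k\in Cp$. As $z$ is self-adjoint,
\[
\|\pi(z)\|^m\le\sum_{k<m}\|\pi(a_k)\|\,\|\pi(z)\|^k.
\]
By Step 2, this bounds $\|\pi(z)\|$ independently of $\pi$.

\emph{Step 4: all full crossed products exist.} We apply Corollary \ref{all}. Let $N$ be admissible, and suppose first that $N\cap\gm_{\om_0}$ is trivial for some $\om_0$. Put $U_\om=\sum_{n\in N}\ep_{n\om,n\om_0}\in\h_N$. The products $U_\om U_{\om'}^*=\sum_n\ep_{n\om,n\om'}$ span $\h_N$, and
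\[
U_\om U_\om^*=|N\cap\gm_\om|\,1_{N\om}.
\]
So each $U_\om$ has norm at most $2$ in every representation, and $\h_N$ has an enveloping $C^*$-algebra.

In the remaining case $N$ contains the unique involution of every $\gm_\om$, and hence contains $A$. Let $\gamma\in\gm_\om$ and let $b$ be a nonzero translation. Then $\gamma'=b\gamma b^{-1}\in\gm_{b\om}$ satisfies $\gamma N=\gamma'N$. The groups $\gm_\om$ and $\gm_{b\om}$ intersect trivially, because their involutions are reflections in different points. The intersection property now gives $\gamma\in N$. Thus $N=G$, and Step 3 applies to $\h_G\cong\h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} iii)]
Let $G=W$ be the Coxeter group on four generators with all $s_js_k$, $j\neq k$, of order $3$, and let $\gm=\langle s_1\rangle$. The Hecke algebra is a $BG^*$-algebra by Lemma \ref{cox}.

On a real vector space with basis $v_1,\dots,v_4$, consider the symmetric form with $(v_j,v_j)=1$ and $(v_j,v_k)=-\frac12$ for $j\ne k$. The geometric representation of $W$, twisted by the sign, is given by $s_jv=2(v,v_j)v_j-v$ and preserves this form. In it $p$ acts as $v\mapsto(v,v_1)v_1$. Hence $\chi(pgp)=(gv_1,v_1)$ defines a character of $p\,\mathbb C[W]p$. It is a $^*$-character because the form is real, symmetric and invariant.

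For $j\ne k$ we have $s_jv_k=-(v_j+v_k)$ and $s_ks_jv_k=v_j$. Up to sign, then, $v_1+v_2$ and $v_3+v_4$ lie in $Wv_1$. Their inner product is $-2$, so $|\chi(pgp)|=2$ for some $g$. But $\|pgp\|_{L^1}=1$. Thus $\chi$ is a character of $C^*(G,\gm)$ that does not factor through $C^*(L^1(G,\gm))$.
\end{proof}

\section{Katayama duality}\label{duality}

For dual actions no stabilization is needed, and we can also treat the norms between the reduced and the maximal one.

Let $\delta:B\to B\otimes C^*(G)$ be a coaction. The spaces $B_s=\{b:\delta(b)=b\otimes s\}$ form a Fell bundle $\B$, and $C_c(\B)=\bigoplus B_s$ is dense in $B$. For a subgroup $H$ we put $C_c(\B_H)=\bigoplus_{s\in H}B_s$. As in \cite[Section 6]{P2}, let $\A=\B\times G$. Its sections are the functions $\phi$ on $G\times G$ with $\phi(s,t)\in B_s$, and
\begin{gather*}
(\phi\psi)(s,t)=\sum_r\phi(sr^{-1},rt)\psi(r,t),\qquad\phi^*(s,t)=\phi(s^{-1},st)^*,\\
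\widehat\delta_g(\phi)(s,t)=\phi(s,tg).
\end{gather*}
The Echterhoff-Quigg algebra $D_H:=C_c(\B\times G/H)=C_c(\A/H)$ is spanned by the sections $(b_s,tH)$, which equal $b_s$ on $\{s\}\times tH$ and vanish elsewhere. There is an injective $^*$-homomorphism
\[
\iota_H:D_H\to C_c(\B)\odot M_{G/H},\qquad(b_s,tH)\mapsto b_s\otimes\ep_{stH,tH}.
\]
It gives $D_H$ a block decomposition whose diagonal blocks are the algebras $C_c(\B_{tHt^{-1}})$. Let $\lambda^H$ be the permutation representation of $G$ on $\ell^2(G/H)$, and put $\delta_H=(\id\otimes\lambda^H)\circ\delta$.

\begin{df}
Let $B\times_\delta G/H$ be the closure of $\iota_H(D_H)$ in $B\otimes\K(\ell^2(G/H))$. Let $B^r:=\delta_\gm(B)$. Let $B^u$ be the completion of $C_c(\B)$ in the largest $C^*$-seminorm that is dominated by the norm of $B$ on every $C_c(\B_{\gm_\om})$.
\end{df}

This largest seminorm exists, because $q(b_s)^2=q(b_s^*b_s)\le\|b_s\|^2$ for every $C^*$-seminorm $q$. We have canonical surjections $B^u\to B\to B^r$. For normal $H$, the algebra $B\times_\delta G/H$ is the usual crossed product by the restricted coaction.

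\begin{thm}\label{kat}
Let $(G,\gm)$ be a Hecke pair and $\delta$ any coaction of $G$ on $B$. The norms of the algebras $B\times_\delta G/H$ define a permissible norm $\tau$ on $\mathcal D(\A)$. There is a $^*$-isomorphism
\[
\Phi:D_\gm\times^{alg}_{\widehat\delta}G/\gm\longrightarrow C_c(\B)\odot M_\Omega
\]
which restricts to $\iota_\gm$ on $D_\gm$ and extends to isomorphisms
\begin{align*}
(B\times_\delta G/\gm)\times_{\widehat\delta}G/\gm=(B\times_\delta G/\gm)\times_{\widehat\delta,L^1}G/\gm&\;\cong\;B^u\otimes\K(\ell^2\Omega),\\
(B\times_\delta G/\gm)\times_{\widehat\delta,r}G/\gm&\;\cong\;B^r\otimes\K(\ell^2\Omega).
\end{align*}
Consequently $\|f\|_\mu:=\|\Phi(f)\|_{B\otimes\K}$ lies between the reduced and the full norm, and
\[
(B\times_\delta G/\gm)\times_{\widehat\delta,\mu}G/\gm\;\cong\;B\otimes\K(\ell^2\Omega).
\]
\end{thm}

We first prove three lemmas. Represent $B$ faithfully on a Hilbert space $\hs$.

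\begin{lemma}\label{perm}
If $K\subseteq H$ has finite index, then $\|\iota_K(d)\|=\|\iota_H(d)\|$ for all $d\in D_H$. The resulting norm $\tau$ on $\mathcal D(\A)$ is permissible.
\end{lemma}

\begin{proof}
In $D_K$ we have $(b_s,tH)=\sum_{rK\subseteq tH}(b_s,rK)$. Define isometries by
\[
V\ep_{tH}=[H:K]^{-1/2}\sum_{rK\subseteq tH}\ep_{rK},\qquad V'\ep_{rK}=\ep_{rK}\otimes\ep_{rH}.
\]
On the elements $(b_s,tH)$, and hence for all $d\in D_H$, one checks that
\begin{align*}
\iota_H(d)&=(1\otimes V)^*\,\iota_K(d)\,(1\otimes V),\\
\iota_K(d)&=(1\otimes V')^*\,(\delta_K\otimes\id)(\iota_H(d))\,(1\otimes V').
\end{align*}
So the two norms agree. Finally, $tH\mapsto tHg^{-1}$ is an isomorphism of $G$-sets $G/H\to G/gHg^{-1}$, and it carries $\iota_H(d)$ to $\iota_{gHg^{-1}}(\widehat\delta_g(d))$. Thus $\tau$ is invariant.
\end{proof}

\begin{lemma}\label{phi}
The formula
\[
\Phi(f)=\sum_{s,\om,\om'}k_f(\om,\om')(s,e)\otimes\ep_{s\om,\om'}
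\]
defines a $^*$-isomorphism of $\R$ onto $C_c(\B)\odot M_\Omega$. If $f$ is supported on $\gm g\gm$ and $K=\gm^g$, then
\begin{equation}\label{coset}
\Phi(f)=\Delta(g)^{1/2}\,(1\otimes V_1)\,\iota_K(f(g\gm))\,(1\otimes V_2)^*,
\end{equation}
where $V_1\ep_{tK}=\ep_{t\gm}$ and $V_2\ep_{tK}=\ep_{tg\gm}$. In particular $\Phi=\iota_\gm$ on $D_\gm$.
\end{lemma}

\begin{proof}
The points $((s,e),\om,\om')$ form a transversal for the free action of $G$ on $X\times\Omega\times\Omega$. So $\Phi$ is a linear bijection. Let $m_s(\om,\om')$ be the component in $B_s$ of the $(\om,\om')$ entry of $m=\Phi(f)$. By equivariance,
\[
k_f(\om,\om')(s,t)=k_f(t\om,t\om')(s,e)=m_s(st\om,t\om').
\]
If also $m'=\Phi(f')$, it follows that
\begin{align*}
k_{f*f'}(\om,\om')(s,e)&=\sum_{r,\om''}m_{sr^{-1}}(s\om,r\om'')\,m'_r(r\om'',\om')=(mm')_s(s\om,\om'),\\
k_{f^*}(\om,\om')(s,e)&=m_{s^{-1}}(\om',s\om)^*=(m^*)_s(s\om,\om').
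\end{align*}
Hence $\Phi$ is a $^*$-isomorphism.

For (\ref{coset}) we may assume that $f(g\gm)=(b_s,tK)$. The nonzero entries of the kernel are $k_f(h\gm,hg\gm)=\Delta(g)^{1/2}\widehat\delta_h(b_s,tK)$, for $hK\in G/K$. Only $hK=tK$ contributes to $\Phi(f)$. So both sides of (\ref{coset}) equal $\Delta(g)^{1/2}b_s\otimes\ep_{st\gm,tg\gm}$.
\end{proof}

For a subgroup $H$, let $P_H(b)$ be the compression of $\delta_H(b)$ to $\hs\otimes\ep_H$. Then $P_H$ is a positive contraction of $B$ with $P_H(b_s)=1_H(s)b_s$. The compression of $\delta_\gm(b)$ to $\hs\otimes\ep_\om$ is $P_{\gm_\om}(b)$.

\begin{lemma}\label{faith}
If $y\in B^r$ vanishes on $\hs\otimes\ep_\om$ for one $\om\in\Omega$, then $y=0$. Moreover, $\delta_\gm$ is injective on $C_c(\B)$.
\end{lemma}

\begin{proof}
We use an inequality of Pimsner-Popa type. For $b\in C_c(\B)$, let $b_{tH}$ be the part of $b$ supported on $tH$. Then $P_H(b^*b)=\sum_{tH}b_{tH}^*b_{tH}$. Let $K\subseteq H$ have index $n$. Since $(\sum_{j=1}^nc_j)^*(\sum_{j=1}^nc_j)\le n\sum_jc_j^*c_j$, we get
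\[
P_H(b^*b)\le n\,P_K(b^*b).
\]
By continuity this holds for all $b\in B$.

Write $y=\delta_\gm(b)$, so that $P_{\gm_\om}(b^*b)=0$. Given $\om'$, put $K=\gm_\om\cap\gm_{\om'}$. Then $P_K(b^*b)=P_KP_{\gm_\om}(b^*b)=0$. By the Hecke condition $K$ has finite index in $\gm_{\om'}$, so $P_{\gm_{\om'}}(b^*b)=0$. Hence $y$ vanishes on every $\hs\otimes\ep_{\om'}$.

If $b\in C_c(\B)$ and $\delta_\gm(b)=0$, then $\sum_sb_s^*b_s=P_{\{e\}}P_\gm(b^*b)=0$, and so $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kat}]
Lemmas \ref{perm} and \ref{phi} provide $\tau$ and $\Phi$. It remains to compute the three norms.

\emph{The full norm.} By Lemma \ref{corner} ii), the $C^*$-seminorms on $\R$ correspond to the $C^*$-seminorms $q$ on $C_c(\B)$. By Lemma \ref{corner} i), such a seminorm is dominated by $\tau$ on $D_\gm$ exactly when $q$ is dominated by the norm of $B$ on each $C_c(\B_{\gm_\om})$. So the full crossed product is $B^u\otimes\K(\ell^2\Omega)$.

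\emph{The $L^1$-norm.} Let $f$ and $K$ be as in (\ref{coset}). Each diagonal block of $D_K$ is contained in some $C_c(\B_{\gm_\om})$. By Lemma \ref{corner} i), the norm of $\iota_K(f(g\gm))$ in $B^u\otimes\K$ is at most $\|f(g\gm)\|_\tau$. Also $\|V_1\|^2=L(g)$ and $\|V_2\|^2=L(g^{-1})$. Therefore
\[
\|f\|_{\tau,u}\le\big(\Delta(g)L(g)L(g^{-1})\big)^{1/2}\|f(g\gm)\|_\tau=L(g)\|f(g\gm)\|_\tau=\|f\|_{\tau,L^1}.
\]
Summing over double cosets gives this inequality for every $f$. Thus the full and the $L^1$-crossed products coincide.

\emph{The reduced norm.} By Lemma \ref{faith}, $(\delta_\gm\otimes\id)\circ\Phi$ embeds $\R$ densely in $B^r\otimes\K(\ell^2\Omega)$, which acts on $\hs\otimes\ell^2\Omega\otimes\ell^2\Omega$. Let $V'\ep_\om=\ep_\om\otimes\ep_\om$, and put $F(y)=(1\otimes V')^*y(1\otimes V')$. Then $F$ sends $\delta_\gm(b_s)\otimes\ep_{s\om,\om'}$ to $b_s\otimes\ep_{s\om,\om}$ if $\om=\om'$, and to $0$ otherwise. It follows that
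\[
F\big((\delta_\gm\otimes\id)\Phi(f)\big)=\iota_\gm(f(\gm)).
\]
Since $F$ and $\delta_\gm\otimes\id$ are contractive, the norm of $B^r\otimes\K$ restricts to $\tau$ on $D_\gm$.

Suppose that $F(y^*y)=0$. Then $y(1\otimes V')=0$, so each matrix entry $y_{\om'\om}\in B^r$ vanishes on $\hs\otimes\ep_\om$. By Lemma \ref{faith}, $y=0$. Thus $F$ is faithful, and (P2) identifies $B^r\otimes\K(\ell^2\Omega)$ with the reduced crossed product.
\end{proof}

\begin{rem}
The theorem shows that $\mu$ is the full norm exactly when $B^u\to B$ is injective, and the reduced norm exactly when $\delta_\gm$ is injective.

The second condition holds if $\delta$ is normal, since then $P_{\{e\}}$ is faithful. The first holds if $\delta$ is maximal, that is, if $B=C^*(\B)$. In that case $B\otimes\K$ is the enveloping $C^*$-algebra of $\R$, and (P2) for the maximal norm gives $B\times_\delta G/\gm=C^*(\B\times G/\gm)$. This is the Echterhoff-Quigg crossed product of \cite{aHKR}.
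\end{rem}

We conclude with an analogue for crossed products of Tzanev's amenability theorem \cite{Tz}. Recall that $\gm$ is \emph{co-amenable} in $G$ if $\lambda^\gm$ has almost invariant unit vectors.

\begin{cor}
For a Hecke pair $(G,\gm)$ the following are equivalent:
\begin{itemize}
\item[i)] $\gm$ is co-amenable in $G$;
\item[ii)] $\mu$ is the reduced norm for every coaction of $G$;
\item[iii)] $\mu$ is the full norm for every coaction of $G$.
\end{itemize}
\end{cor}

\begin{proof}
Assume i). Let $\pi$ be a faithful representation of $B^u$, and define a representation of $C^*(\B)$ by $\pi'(b_s)=\pi(b_s)\otimes\lambda_s^\gm$. Compressing by almost invariant vectors gives $\|\pi(b)\|\le\|\pi'(b)\|$ for $b\in C_c(\B)$. For a unit vector $\zeta=\xi\otimes\ep_\om$ we have
\[
|\langle\pi'(b)\zeta,\zeta\rangle|=|\langle\pi(P_{\gm_\om}(b))\xi,\xi\rangle|\le\|P_{\gm_\om}(b)\|_B\le\|\delta_\gm(b)\|.
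\]
So this functional vanishes on the kernel $J$ of $C^*(\B)\to B^r$. Applying it to $y^*y$ for $y\in J$ shows that $\pi'(J)\zeta=0$, and hence $\pi'(J)=0$. Thus $B^u\to B^r$ is isometric, which gives ii) and iii).

Let $U$ be a unitary representation of $G$ that is faithful on $C^*(G)$. If ii) holds, the canonical coaction on $C^*(G)$ shows that $U\otimes\lambda^\gm$ is faithful on $C^*(G)$.

We claim that iii) has the same consequence. Let $B$ be the $C^*$-algebra generated by $U\otimes\lambda^\gm$. As $U\otimes U$ is weakly contained in $U$, the map $s\mapsto s\otimes s$ extends to a homomorphism $B\to B\otimes C^*(G)$. The trivial character provides a left inverse, so this is a coaction, with $C_c(\B)=\mathbb C[G]$. Since $\gm_\om$ fixes $\ep_\om$, the norms of $B$ and $C^*(G)$ agree on each $\mathbb C[\gm_\om]$. Hence $B^u=C^*(G)$, and the claim follows.

In either case $U\otimes\lambda^\gm$ weakly contains the trivial representation, so it has a net of almost invariant unit vectors $\xi_n$. Regard them as vector-valued functions on $\Omega$. The functions $\om\mapsto\|\xi_n(\om)\|$ are then almost invariant unit vectors in $\ell^2\Omega$, which proves i).
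\end{proof}

\end{document}
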